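\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\xrightarrow{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The limit laws of additive arithmetic functions]{The Limit Laws of Additive Arithmetic Functions and Marked Scale-Invariant Poisson Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a real additive function and let $N_x$ be a uniform random integer in $[1,x]$. We determine all non-degenerate limits in distribution of $(f(N_x)-\alpha(x))/\beta(x)$, assuming only that $\beta(x)\to\infty$. A random variable $S$ is such a limit if and only if it is self-decomposable or the vector $(\tau,a(\tau)+b(\tau)S)$ is infinitely divisible, where $\tau$ is an independent exponential variable, $a$ and $b>0$ are continuous, and $b$ tends to infinity. We prove that all these laws are absolutely continuous, and give necessary and sufficient conditions for convergence in terms of the values $f(p)$.

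The classical theory takes $\beta(x)$ to be regularly varying in $\log x$. We show that this assumption loses limit laws, by constructing a law that is attained with an oscillating normalisation and by no additive function with a regularly varying one.
\end{abstract}

\maketitle

\section{Introduction}

Consider a real additive function $f$, so that $f(mn)=f(m)+f(n)$ for coprime $m$ and $n$, and an integer $N_x$ drawn uniformly from $[1,x]$. This paper is about the relation
\begin{equation}\label{eq:main}
\frac{f(N_x)-\alpha(x)}{\beta(x)}\vd S\quad\text{as }\;x\to\infty.
\end{equation}
Here and below, $\alpha$ and $\beta>0$ are measurable functions on $(1,\infty)$ with $\beta(x)\to\infty$, and $S$ is a non-degenerate random variable with characteristic function $\varphi$. We call $S$ an \emph{arithmetic limit} if \eqref{eq:main} holds for some $f$, $\alpha$ and $\beta$. The normalisation is \emph{regular} if $\beta(x^u)/\beta(x)\to u^\rho$ for all $u>0$ and some real $\rho$, called its index. Recall that $S$ is \emph{self-decomposable} if $\varphi(t)/\varphi(ct)$ is a characteristic function for every $c\in(0,1)$. By L\'evy's theorem, these are the limits of normalised partial sums of independent, uniformly negligible terms, see \cite{sato}.

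To find the limits in \eqref{eq:main} and the conditions for convergence to them is a central problem of probabilistic number theory, going back to Erd\H{o}s and Kac \cite{EK} and Kubilius \cite{kub}. Levin and Timofeev \cite{LT} and Elliott \cite{ell74,ell75} obtained convergence criteria under growth restrictions on the normalisation; see \cite[Chapters~16--18]{ell} and also \cite{tim}. For index zero the primes act independently and the limits are self-decomposable. For a positive index the dependence between large prime factors survives, and the limit need not be infinitely divisible. General properties of $\alpha$ and $\beta$ are studied in \cite[Chapter~17]{ell}. As far as we know, however, the class of arithmetic limits has not been determined, and it was not known whether regular normalisations produce all of it. For random permutations, the corresponding problem with an unrestricted normalisation is recorded as open in \cite{BaMa}.

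Our starting point is the work of Bhattacharjee and Molchanov \cite{BM}. They derive Dickman limits for the independent model of prime factors from convergence to the Poisson process $\eta$ on $(0,\infty)$ with intensity $t^{-1}dt$, and obtain further limits by attaching random vectors to its points. For a uniform integer, the logarithms of the prime factors resemble the \emph{spacings} of $\eta$, see \cite{arr98,arr02,HK}. In Section~\ref{sec:model}, we attach marks to the spacings and show that the limit problem for any additive function is equivalent to one for a sum of such marks, and conversely. The sums satisfy an integral equation familiar from mean values of multiplicative functions \cite{wir,GS}. In Section~\ref{sec:conv}, we prove a criterion for \eqref{eq:main} (Theorem~\ref{thm:crit}) and describe the scaling limits of $\alpha$ and $\beta$.

Section~\ref{sec:class} contains the counterpart of L\'evy's theorem. By Theorem~\ref{thm:class}, $S$ is an arithmetic limit exactly when it is self-decomposable or
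\[
\big(\tau,\;a(\tau)+b(\tau)S\big)
\]
is infinitely divisible in $\R^2$ for some continuous $a$ and $b>0$ with $b(u)\to\infty$. Here $\tau$ is standard exponential and independent of $S$. Theorem~\ref{thm:ac} shows that every arithmetic limit has a density. This contrasts with the case $\beta=1$, where discrete and singular limits occur.

One might expect that power functions $b$ suffice in this description, since a power is the only possible limit of the ratios $\beta(x^u)/\beta(x)$. In Section~\ref{sec:new}, we show that they do not. Theorem~\ref{thm:new} gives an arithmetic limit that is attained with
\[
\beta(x)=(\log x)^2\Big(1+\eps\cos\frac{2\pi\log\log x}{\log 2}\Big),
\]
but with no regular normalisation, whatever the additive function and the centring.

From number theory we use only the prime number theorem and Ruzsa's concentration inequality \cite{ruzsa}. Facts about the integral equation are proved in the Appendix. The letter $p$ always denotes a prime, and $c$, $C$ denote positive constants unless they are introduced otherwise.

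\section{A marked Poisson model for additive functions}\label{sec:model}

A \emph{kernel} is a measurable family $K=(K_v)_{v>0}$ of probability measures on $\R$. A measurable family of probability measures $(\mu_u)_{u>0}$ is a \emph{solution} for $K$ if
\begin{equation}\label{eq:E}
u\mu_u=\int_0^uK_v*\mu_{u-v}\,dv,\quad u>0.
\end{equation}
We write $G_v$ and $S_u$ for random variables with laws $K_v$ and $\mu_u$. In terms of $\chi_t(v)=\E e^{itG_v}$ and $\sigma_t(u)=\E e^{itS_u}$, the equation reads
\begin{equation}\label{eq:e}
u\sigma_t(u)=\int_0^u\chi_t(v)\sigma_t(u-v)\,dv.
\end{equation}
It is preserved if $S_u$ and $G_v$ are replaced by $c(S_{wu}-\kappa u)+c'$ and $c(G_{wv}-\kappa v)$, for any $c,w>0$ and real $\kappa,c'$.

If $K_v=\delta_0$ for $v\le1$, a solution is obtained as follows. Put $u_0=u$ and let $u_1>u_2>\cdots$ be the points of $\eta$ in $(0,u)$. Give the spacings $u_{j-1}-u_j$ conditionally independent marks, a spacing of length $v$ receiving a mark with law $K_v$. Let $S_u$ be the sum of the marks, of which only finitely many are non-zero. Since the ratios $u_j/u_{j-1}$ are independent and uniform on $(0,1)$, the laws of $S_u$ satisfy \eqref{eq:E}. We call this the \emph{Poisson solution}.

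For a finite signed measure $\nu$, let $\|\nu\|=\sup_y|\nu(-\infty,y]|$. Convolution with a probability measure does not increase this norm. We say that $K$ and $f$ \emph{match} if
\begin{equation}\label{eq:match}
\Big\|\sum_{p\le r}(\log p)\,\delta_{f(p)}-\int_1^rK_{\log w}\,dw\Big\|=O\Big(\frac{r}{\log^2(2r)}\Big),\quad r\ge1.
\end{equation}
Let $\vartheta(r)=\sum_{p\le r}\log p$ and $I_p=(\vartheta(p-1),\vartheta(p)]$. The \emph{canonical kernel} of $f$ is given by $K_v=\delta_{f(p)}$ if $v>1$ and $e^v\in I_p$, and by $K_v=\delta_0$ if $v\le1$. It matches $f$, because $\vartheta(r)=r+O(r/\log^2(2r))$.

\begin{lemma}\label{lem:real}
Every kernel matches some additive function.
\end{lemma}

\begin{proof}
Put $K_v=\delta_0$ for $v\le0$, and split the primes into consecutive blocks of sizes $1,2,3,\dots$. For a given block, let $J$ be the union of its intervals $I_p$, and let $\bar K$ be the average of $K_{\log w}$ over $w\in J$. Let $f(p)$ be the quantile of $\bar K$ whose level is the relative position in $J$ of the midpoint of $I_p$. The sum of $(\log p)\delta_{f(p)}$ over the block then differs from $|J|\bar K$ in norm by at most $\max\log p$. The primes up to $r$ meet $O(\sqrt r)$ blocks, each of size $O(\sqrt r)$. Hence the left-hand side of \eqref{eq:match} is $O(\sqrt r\log 2r)+|\vartheta(r)-r|$.
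\end{proof}

\begin{theorem}\label{thm:transfer}
Let $K$ match $f$, and let $(\mu_u)$ be any solution for $K$. Then \eqref{eq:main} holds if and only if $(S_{\log x}-\alpha(x))/\beta(x)\vd S$.
\end{theorem}

\begin{proof}
Let $y=e^u$ and $m_u=y^{-1}\sum_{n\le y}\delta_{f(n)}$. Write $\log n$ as a sum over the prime powers dividing $n$. Since $\sum_{n\le y}\log(y/n)\le y$ and $\sum_p p^{-2}\log p<\infty$,
\[
um_u=\frac1y\sum_{n\le y}\delta_{f(n)}*\sum_{p\le y/n}(\log p)\,\delta_{f(p)}+O(1)
\]
in total variation. Insert \eqref{eq:match} and use $\sum_{n\le y}1/(n\log^2(2y/n))=O(1)$ to get
\[
\Big\|um_u-\int_0^uK_v*m_{u-v}\,dv\Big\|\le C.
\]
Let $\gamma_r$ be the centred normal law with variance $r^2$, and put $d_r(u)=\|(m_u-\mu_u)*\gamma_r\|$. Then $ud_r(u)\le C+\int_0^ud_r$, so the derivative of $u^{-1}\int_0^ud_r$ is at most $C/u^2$. Therefore
\[
\sup_{u\ge w}d_r(u)\le\frac{2C}{w}+\frac1w\int_0^wd_r(v)\,dv,\quad w>0.
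\]
For fixed $v$, we have $d_r(v)\to1-m_v(\R)\le e^{-v}$ as $r\to\infty$. It follows that $d_r(u)\to0$ when both $r$ and $u$ tend to infinity. Take $u=\log x$ and $r=\beta(x)$. After the addition of an independent standard normal variable, the two normalised variables have Kolmogorov distance tending to zero. The normal characteristic function has no zeros, and the claim follows.
\end{proof}

\section{Convergence under a general normalisation}\label{sec:conv}

Given a real function $\lambda(x)$, define
\begin{gather*}
h_x(p)=\frac{f(p)-\lambda(x)\log p}{\beta(x)},\qquad c_x=\frac{\alpha(x)-\lambda(x)\log x}{\beta(x)},\\
a_x(u)=\frac{\alpha(x^u)-\alpha(x)-\lambda(x)(u-1)\log x}{\beta(x)},\qquad b_x(u)=\frac{\beta(x^u)}{\beta(x)},\\
\Xi_x(t,z)=\sum_p\frac{e^{ith_x(p)}-1}{p^{1+z/\log x}}.
\end{gather*}

\begin{condition}\label{cond}
There is a function $\lambda(x)=o(\beta(x))$ such that
\begin{enumerate}[(i)]
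\item $a_x(u)\to0$ and $b_x(u)\to1$ as $(x,u)\to(\infty,1)$;
\item for all $t\in\R$ and $z>0$,
\[
e^{-itc_x+\Xi_x(t,z)}-z\int_0^\infty e^{-zu+ita_x(u)}\varphi(tb_x(u))\,du\to0\quad\text{as }\;x\to\infty.
\]
\end{enumerate}
\end{condition}

Up to $o(1)$, the first term in (ii) is the characteristic function of $\sum_pX_ph_x(p)-c_x$ for independent $X_p$ with $\P\{X_p\ge j\}=p^{-j(1+z/\log x)}$. Thus the condition concerns an independent model of the kind studied in \cite{BM}. The use of Dirichlet series in this problem goes back to \cite{LT,ell74}.

We need the following inequality of Ruzsa \cite{ruzsa}. For every real additive function $g$ and $x\ge2$, with an absolute constant $C$,
\begin{equation}\label{eq:ruzsa}
\sup_y\P\{y\le g(N_x)<y+1\}\le C\Big(\min_{\lambda\in\R}\Big[\lambda^2+\sum_{p\le x}\frac{\min(1,(g(p)-\lambda\log p)^2)}{p}\Big]\Big)^{-1/2}.
\end{equation}

\begin{theorem}\label{thm:crit}
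The convergence \eqref{eq:main} holds if and only if Condition~\ref{cond} is satisfied.
\end{theorem}

\begin{proof}
Let $(S_u)$ be the Poisson solution for the canonical kernel of $f$. Put $L=\log x$, $X_y=(S_{\log y}-\alpha(y))/\beta(y)$, and
\begin{equation}\label{eq:Y}
Y_{x,u}=\frac{S_{uL}-\lambda(x)uL}{\beta(x)}-c_x=a_x(u)+b_x(u)X_{x^u}.
\end{equation}
By Theorem~\ref{thm:transfer}, \eqref{eq:main} means that $Y_{x,1}\vd S$. The characteristic functions $\sigma_{x,t}(u)$ of $Y_{x,u}$ and $\chi_{x,t}(v)$ of $(G_{vL}-\lambda(x)vL)/\beta(x)$ satisfy \eqref{eq:e}. If $\lambda=o(\beta)$, then
\begin{equation}\label{eq:Xi}
\int_0^\infty(\chi_{x,t}(v)-1)e^{-zv}\frac{dv}v=\Xi_x(t,z)+o(1).
\end{equation}
To see this, substitute $w=e^{vL}$. The range $w\le e$ contributes $o(1)$. On $I_p$ we have $w=p(1+O(\log^{-2}p))$, so the contribution of $I_p$ differs from the $p$th summand by $O(1/(p\log^2p))$. For fixed $p$ both tend to zero, and dominated convergence gives \eqref{eq:Xi}.

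By Lemma~\ref{lem:laplace}, the first term in (ii) equals $z\int_0^\infty e^{-zu}\sigma_{x,t}(u)\,du+o(1)$. So (ii) says that
\begin{equation}\label{eq:weak}
\sigma_{x,t}(u)-e^{ita_x(u)}\varphi(tb_x(u))\to0\quad\text{weak-$*$ in }L^\infty(0,\infty).
\end{equation}
Moreover, $|1-\chi|^2\le2(1-\Re\chi)$ whenever $|\chi|\le1$. By \eqref{eq:Xi} and Lemma~\ref{lem:holder}, if $\Re\Xi_x(t,1)$ stays bounded, then the functions $\sigma_{x,t}$ with large $x$ are equicontinuous on compact subsets of $(0,\infty)$.

Assume \eqref{eq:main}. Applying \eqref{eq:ruzsa} to $f/(C\beta(x))$ for a large constant $C$, we find $\lambda(x)$ with
\[
\sum_{p\le x}\frac{\min(1,h_x(p)^2)}p=O(1).
\]
Since $f(p)/\beta(x)\to0$ for each $p$ and $\sum1/p=\infty$, Fatou's lemma yields $\lambda=o(\beta)$. Also $\Re\Xi_x(t,1)$ is bounded for every $t$. By equicontinuity, $Y_{x,u}\vd S$ as $(x,u)\to(\infty,1)$. Now \eqref{eq:Y} and the convergence of types theorem give (i). The identity
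\begin{equation}\label{eq:cocycle}
b_x(uw)=b_x(w)b_{x^w}(u)
\end{equation}
then shows that $b_x(u)$ is bounded for each $u$. Hence the difference in \eqref{eq:weak} tends to zero pointwise, which proves (ii).

Conversely, (i) and \eqref{eq:weak} imply
\begin{equation}\label{eq:avg}
\lim_{\delta\to0}\limsup_{x\to\infty}\Big|\frac1\delta\int_1^{1+\delta}\sigma_{x,t}(u)\,du-\varphi(t)\Big|=0.
\end{equation}
Suppose that $\Re\Xi_x(t,1)\to-\infty$ along a sequence. Then the Laplace transform of $\sigma_{x,t}$ tends to zero on $(0,1]$. So $\sigma_{x,t}\to0$ weak-$*$, and $\varphi(t)=0$. Thus $\Re\Xi_x(t,1)$ is bounded for small $t$, and hence for all $t$, since $1-\cos ny\le n^2(1-\cos y)$. Equicontinuity turns \eqref{eq:avg} into $\sigma_{x,t}(1)\to\varphi(t)$.
\end{proof}

For the rest of this section, assume \eqref{eq:main} and keep the notation of the proof. A \emph{limit pair} $(a,b)$ is a locally uniform limit on $(0,\infty)$ of $(a_x,b_x)$ along a sequence $x\to\infty$. Let $\B$ be the set of second components of limit pairs.

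\begin{lemma}\label{lem:pairs}
Every sequence $x\to\infty$ has a subsequence giving a limit pair, and the limit pairs form a compact set. For each limit pair, $a$ and $b$ are continuous, $b>0$, and the laws of $a(u)+b(u)S$ are a solution for some kernel. Moreover, for every $w>0$ there are a limit pair $(\tilde a,\tilde b)$ and $\kappa_w\in\R$ such that
\begin{equation}\label{eq:shift}
b(wu)=b(w)\tilde b(u),\qquad a(wu)=a(w)+b(w)\tilde a(u)+\kappa_ww(u-1).
\end{equation}
\end{lemma}

\begin{proof}
By (i) and \eqref{eq:cocycle}, the functions $\log b_x$ are asymptotically equicontinuous and locally bounded. Let $x\to\infty$ along a sequence, let $u_x,u_x'\to u>0$, and assume without loss of generality that $b_x(u_x)\to b_0$. Both $Y_{x,u_x}-a_x(u_x)$ and $Y_{x,u'_x}-a_x(u'_x)$ converge to $b_0S$. By equicontinuity of $\sigma_{x,t}$, so does $Y_{x,u'_x}-a_x(u_x)$. Hence $a_x(u_x')-a_x(u_x)\to0$. As $a_x(1)=0$, the Arzel\`a--Ascoli theorem and a diagonal argument give the first assertion and the continuity. The kernel is provided by \eqref{eq:Y} and Lemma~\ref{lem:closed}. Finally, \eqref{eq:shift} is the limit of \eqref{eq:cocycle} and
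\[
a_x(wu)=a_x(w)+b_x(w)a_{x^w}(u)+\frac{(\lambda(x^w)-\lambda(x))\log x}{\beta(x)}\,w(u-1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:dich}
If $\B$ contains the constant function $1$, then $S$ is self-decomposable. Otherwise there are $c,\rho>0$ such that
\begin{equation}\label{eq:incr}
b(wu)\ge cu^\rho b(w),\quad b\in\B,\;w>0,\;u\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $b_{x_k}\to1$, and fix $c\in(0,1)$. Since $\beta(x+1)/\beta(x)\to1$ and $\beta\to\infty$, there are $y_k>x_k$ with $\beta(x_k)/\beta(y_k)\to c$. The largest point of $\eta$ below $\log x_k$ is $Q\log x_k$ with $Q$ uniform on $(0,1)$. Splitting the sum of marks at this point, we get
\[
X_{y_k}=_dT_k+\frac{\beta(x_k^Q)}{\beta(y_k)}X',
\]
where, given $(T_k,Q)$, the variable $X'$ has the law of $X_{x_k^Q}$. The ratio tends to $c$ for every value of $Q$, so $\varphi(ct)\E e^{itT_k}\to\varphi(t)$. Thus $(T_k)$ is tight, and any subsequential limit $T$ satisfies $\varphi(t)=\varphi(ct)\E e^{itT}$. This proves the first claim.

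Now let $1\notin\B$ and $b\in\B$. For a standard normal $Z$ and an independent copy $S'$ of $S$, the function
\[
H(r)=\E|\varphi(rZ)|^2=\E e^{-r^2(S-S')^2/2}
\]
is continuous and strictly decreasing. Put $J(u)=u^{-1}\int_0^uH(b(w))\,dw$. By \eqref{eq:e} and the Cauchy--Schwarz inequality, $uJ'(u)=H(b(u))-J(u)\le0$. So $J$ decreases to a limit $J(\infty)<1$, and $J-H(b)$ is integrable on $(1,\infty)$ with respect to $du/u$. By \eqref{eq:shift} and compactness, $J-H(b)$ is uniformly continuous in $\log u$, and so it tends to zero. Therefore $b(u)$ has a limit in $(0,\infty]$ as $u\to\infty$. A finite limit would give $b(w\,\cdot)/b(w)\to1$ and hence $1\in\B$. Thus $b(u)\to\infty$.

By compactness, there is $U>1$ such that every $b\in\B$ exceeds $2$ somewhere on $[1,U]$. Also, $\B$ is uniformly bounded away from zero on $[1,U]$. Iterating with the help of \eqref{eq:shift} gives \eqref{eq:incr} with $\rho=\log2/\log U$.
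\end{proof}

\section{The class of limit laws}\label{sec:class}

We first examine limit pairs near $u=0$. Below, $\tau$ is a standard exponential variable independent of everything else, and $S_u=a(u)+b(u)S$.

\begin{lemma}\label{lem:zero}
Assume \eqref{eq:main} and $1\notin\B$. Let $(a,b)$ be a limit pair with kernel $K$. Then $b(0+)=0$ and $a(0+)$ exists. After $a(0+)$ is subtracted from $a$,
\begin{equation}\label{eq:int}
\int_0^1\E\min(1,|G_v|)\frac{dv}v<\infty,
\end{equation}
each $\sigma_t$ is absolutely continuous on every interval $[0,U]$, and $a,b$ are locally absolutely continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:incr}, $b(w)=O(w^\rho)$ on $(0,1]$, where we may take $\rho<1$. Evaluating $a(w)-a(w/2)$ by \eqref{eq:shift} at $w$ and at $w/2$ gives $\kappa_{w/2}-\kappa_w=O(w^{\rho-1})$. So $\kappa_w=O(w^{\rho-1})$ for $w=2^{-j}$, and $a$ oscillates by $O(w^\rho)$ on $[w/2,w]$. Hence $a(0+)$ exists, and after the subtraction $|a(w)|+b(w)=O(w^\rho)$.

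It follows that $w^{-\rho}S_{w\tau}$ is tight as $w\to0$. So there is $t_0>0$ such that $|\E e^{itS_{w\tau}}|\ge1/2$ for small $w$ and $|t|\le t_0w^{-\rho}$. Lemma~\ref{lem:laplace} with $z=1/w$ yields $\int_0^w(1-\Re\chi_t(v))\,dv/v\le e\log2$ for these $t$. Averaging over $t$, we obtain
\[
\int_0^w\P\{|G_v|>2w^\rho/t_0\}\frac{dv}v\le2e\log2.
\]
Therefore $\int_0^1\P\{|G_v|>r\}\,dv/v=O(\log(2/r))$ for $r\le1$. Integration over $r$ gives \eqref{eq:int}.

Put $k_t(v)=(\chi_t(v)-1)/v$. Then $|k_t(v)|\le(2+|t|)\E\min(1,|G_v|)/v$. By Lemma~\ref{lem:laplace} and uniqueness of Laplace transforms,
\[
\sigma_t(u)=1+\int_0^u\sum_{n\ge1}\frac{k_t^{*n}(w)}{n!}\,dw.
\]
So $\sigma_t$ is absolutely continuous, and for bounded $t$ the derivatives are dominated by one locally integrable function. Consequently, $\E\Phi(S_u)$ is absolutely continuous in $u$ for every real Schwartz function $\Phi$ with compactly supported Fourier transform.

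The map $(a_0,b_0)\mapsto\E\Phi(a_0+b_0S)$ is continuously differentiable for $b_0>0$. At each point, its two partial derivatives are linearly independent as functionals of $\Phi$. Indeed, let $F$ be the law of $S$. A linear relation would make $(c_1+c_2s)F(ds)$ a multiple of Lebesgue measure. The multiple is zero because $F$ is finite, and then $c_1=c_2=0$ because $F$ is non-degenerate. By the inverse function theorem, $(a(u),b(u))$ is locally a $C^1$ function of $(\E\Phi_1(S_u),\E\Phi_2(S_u))$ for suitable $\Phi_1$ and $\Phi_2$.
\end{proof}

\begin{theorem}\label{thm:class}
A non-degenerate random variable $S$ is an arithmetic limit if and only if at least one of the following holds.
\begin{enumerate}[(a)]
\item $S$ is self-decomposable.
\item There are continuous functions $a$ and $b>0$ on $(0,\infty)$, with $b(u)\to\infty$ as $u\to\infty$, such that $(\tau,a(\tau)+b(\tau)S)$ is infinitely divisible.
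\end{enumerate}
In case (b), one can take $\alpha(x)=a(\log x)$ and $\beta(x)=b(\log x)$ in \eqref{eq:main}.
\end{theorem}

\begin{proof}
Assume \eqref{eq:main}. If $1\in\B$, then (a) holds by Lemma~\ref{lem:dich}. Otherwise, take a limit pair normalised as in Lemma~\ref{lem:zero}. Then $b(u)\to\infty$ by \eqref{eq:incr}. Lemma~\ref{lem:laplace} with $z=1-is$ gives
\[
\E e^{is\tau+itS_\tau}=\exp\Big\{\int_0^\infty\!\!\int_\R(e^{isv+ity}-1)K_v(dy)\,e^{-v}\frac{dv}v\Big\}.
\]
In view of \eqref{eq:int}, this is a L\'evy--Khinchin representation, and (b) follows.

Assume (b). The first coordinate has no Gaussian part and no drift, and its L\'evy measure is $e^{-v}dv/v$. On $\{v\ne0\}$, the L\'evy measure of the vector therefore has the form $K_v(dy)e^{-v}dv/v$ for a kernel $K$. Hence
\[
\int_0^\infty e^{(is-1)u}\sigma_t(u)\,du=\E e^{itS_\tau}\exp\Big\{\int_0^\infty(e^{isv}-1)\chi_t(v)e^{-v}\frac{dv}v\Big\}.
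\]
Differentiating in $s$ and inverting the Fourier transform gives \eqref{eq:e} for almost all $u$, and for all $u$ by continuity. Lemma~\ref{lem:real} and Theorem~\ref{thm:transfer} now provide $f$.

The sufficiency of (a) belongs to the classical theory, and we include a short argument. Write $\varphi=e^\Psi$. Each $\Psi_j(t)=\Psi(jt)-\Psi((j-1)t)$ is the exponent of an infinitely divisible law \cite[Proposition~15.5]{sato}. Let $L_0=1$ and $L_j=e^{j^2}L_{j-1}$. Put $K_v=\delta_0$ for $v\le1$ and $\chi_t(v)=\exp(\Psi_j(t)/j^2)$ for $v\in(L_{j-1},L_j]$.

Fix $t$, let $L\in(L_{n-1},L_n]$, and set $\chi(v)=\chi_{t/n}(vL)$. We have $\delta_n=\max_{j\le n+1}|\Psi_j(t/n)|\to0$. On the $j$th interval, $j\le n+1$, the difference $\chi-1$ is at most $\delta_n/j^2$ in modulus and equals $\Psi_j(t/n)/j^2+O(\delta_n^2/j^4)$. Since $L_{n+1}/L\to\infty$, it follows that $\int_0^U|1-\chi|^2dv/v\to0$ for every $U$, and
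\[
\int_0^\infty(\chi(v)-1)e^{-zv}\frac{dv}v=\sum_{j<n}\Psi_j(t/n)+o(1)\to\Psi(t),\quad z>0.
\]
For the Poisson solution, Lemmas~\ref{lem:laplace} and~\ref{lem:holder} show that $\sigma_{t/n}(uL)\to\varphi(t)$, first weak-$*$ and then pointwise in $u$. It remains to apply Lemma~\ref{lem:real} and Theorem~\ref{thm:transfer} with $\alpha=0$ and $\beta(e^L)=n$.
\end{proof}

\begin{remark}
If $a=0$ and $b(u)=u^\rho$ in (b), then $G_v=_dv^\rho\xi$, and $S=_d\sum_jV_j^\rho\xi_j$ for a Poisson--Dirichlet sequence $(V_j)$ with parameter one and independent copies $\xi_j$ of $\xi$. For $\rho=1$, the L\'evy measure of $(\tau,\tau S)$ is an exponential tilt of the intensity of the uplifted process $\eta^{(1,\xi)}$ from \cite{BM}. The formula for its characteristic function is then the Markov--Krein identity, see \cite{TVY}.
\end{remark}

\begin{theorem}\label{thm:ac}
Every arithmetic limit has an absolutely continuous law.
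\end{theorem}

\begin{proof}
Non-degenerate self-decomposable laws are absolutely continuous \cite[Theorem~27.13]{sato}. So we may work in the setting of Lemma~\ref{lem:zero}, with $a(0+)=b(0+)=0$. Suppose that the law $F$ of $S$ has a singular part $F^\circ\ne0$, possibly with atoms, carried by a Lebesgue null Borel set $A$. Put
\[
H_{v,y,s}(u)=\frac{y+a(u-v)+b(u-v)s-a(u)}{b(u)},\quad u>v.
\]
Evaluating \eqref{eq:E} on the set $a(u)+b(u)A$ gives
\[
F^\circ(\R)=\frac1u\int_0^u\!\!\int\!\!\int\mathbf 1\{H_{v,y,s}(u)\in A\}\,F(ds)K_v(dy)\,dv.
\]
The absolutely continuous part of $F$ contributes nothing, so the indicator equals one almost everywhere for $F^\circ(ds)K_v(dy)dv$. By Fubini's theorem, for almost all $(v,y,s)$ we have $H_{v,y,s}(u)\in A$ for almost every $u>v$.

The function $H_{v,y,s}$ is locally absolutely continuous. The derivative of such a function vanishes almost everywhere on the preimage of a null set \cite{SV}. Hence $H_{v,y,s}$ is constant, and letting $u\downarrow v$ shows that
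\[
H_{v,y,s}(u)=\frac{y-a(v)}{b(v)},\quad u>v.
\]
The left-hand side is strictly increasing in $s$, while the right-hand side does not depend on $s$. So $F^\circ$ is a single atom. Translating $S$ and changing $a$ accordingly, we may assume that $A=\{0\}$. Then $y=a(v)=a(u)-a(u-v)$ for almost all $(v,y)$ and all $u>v$. By continuity $a(u)=\kappa u$, and $K_v=\delta_{\kappa v}$ for almost all $v$. Lemma~\ref{lem:laplace} now gives $\sigma_t(u)=e^{it\kappa u}$, which contradicts the non-degeneracy of $S$.
\end{proof}

\section{A limit law that admits no regular normalisation}\label{sec:new}

In this section, $\omega=2\pi/\log2$ and
\[
b(u)=u^2\big(1+\eps\cos(\omega\log u)\big),\qquad b_v(w)=\frac{b(vw)}{b(v)}.
\]
Note that $b(2u)=4b(u)$, so $b_{2v}=b_v$.

\begin{theorem}\label{thm:new}
For every sufficiently small $\eps>0$, there are an infinitely divisible $S$ and an additive function $f$ such that $f(N_x)/b(\log x)\vd S$, while \eqref{eq:main} does not hold with this $S$ for any additive function, any centring and any regular normalisation.
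\end{theorem}

The law will be a perturbation of the symmetric stable law of index $1/2$. Far out in the tail, the kernel is linear in the L\'evy measure up to a quadratic correction, which depends on the normalisation. We make the leading linear term vanish on a sequence of intervals. On these intervals we arrange that the kernel is positive for $b$, while each power function makes it negative somewhere.

Let $D=t\,d/dt$. For $0<\gamma<2$, put
\[
\|A\|_\gamma=\max_{0\le j\le3}\sup_{t\ne0}|t|^{-\gamma}|D^jA(t)|.
\]
If this is finite, then $A$ is the Fourier transform of a tempered distribution that agrees with a continuous function $\check A$ away from the origin, and
\begin{equation}\label{eq:symbol}
|\check A(y)|\le C\|A\|_\gamma|y|^{-1-\gamma}.
\end{equation}
Indeed, a smooth piece of $A$ on $|t|\asymp2^n$ contributes $O(2^{n(1+\gamma)}\min(1,|2^ny|^{-3}))\|A\|_\gamma$. The same decomposition shows that pointwise convergence of $A$ with bounded norms implies locally uniform convergence of $\check A$.

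To a real function $\ell$ we associate
\[
\Lambda(t)=\int(e^{ity}-1)\ell(y)\,dy,\qquad\Psi(t)=\int_0^1\Lambda(ct)\frac{dc}c,
\]
so that $D\Psi=\Lambda$ and $\check\Lambda=\ell$. Then $\Psi$ is the exponent of an infinitely divisible law with L\'evy density $\int_1^\infty\ell(cy)\,dc$, provided that this is a non-negative L\'evy density. That law is self-decomposable only if $\ell\ge0$ almost everywhere \cite[Corollary~15.11]{sato}. Let $\ell_0(y)=c_0|y|^{-3/2}$, with $c_0$ chosen so that $\Psi_0(t)=-|t|^{1/2}$.

A \emph{shape} $s$ is one of the functions $b_v$ or $w^\rho$, $\rho>0$. With $g=s'/s$, define
\[
R_s(t)=\frac1{2g(1)}\int_0^1g(w)g(1-w)\Lambda(ts(w))\Lambda(ts(1-w))\,dw,\qquad R_0=\Lambda\Psi.
\]
Write $r_s[\ell]=\check R_s$ and $r_0[\ell]=\check R_0$, and use the subscript $\rho$ for the shape $w^\rho$. These expressions are quadratic in $\Lambda$. The associated bilinear maps are bounded from $\|\cdot\|_\gamma\times\|\cdot\|_{\gamma'}$ to $\|\cdot\|_{\gamma+\gamma'}$, uniformly in $v$ and locally uniformly in $\rho>0$. For $\ell\in C_c^\infty(0,\infty)$, the norm $\|\Lambda\|_\gamma$ is finite for all $\gamma\le1$.

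The first lemma separates every power from all the shapes $b_v$ at once.

\begin{lemma}\label{lem:sep}
Let $\eps>0$ be sufficiently small. For every $\rho\ge0$, there is a non-negative $m\in C_c^\infty(0,\infty)$ vanishing near $1$ such that $r_\rho[m](1)>\sup_vr_{b_v}[m](1)$.
\end{lemma}

\begin{proof}
Write $m_c(y)=m(y/c)/c$ and $M=\int m$. Then
\[
r_s[m](1)=\frac1{2g(1)}\int_0^1g(w)g(1-w)\big(m_{s(w)}*m_{s(1-w)}-Mm_{s(w)}-Mm_{s(1-w)}\big)(1)\,dw,
\]
and $r_0[m](1)=\int_0^1(m_c*m-Mm_c)(1)\,dc/c$. Fix a smooth probability density $\phi$ that is positive exactly on $(-1,1)$. We take $m=\sum_x\phi_\delta(\cdot-x)$, where $x$ runs over a finite set of centres, and let $\delta\to0$. Only centres greater than $1$ enter the negative terms, and they contribute $O(1)$. An ordered pair of centres $(x,x')$ contributes
\[
J_s(x,x')=\frac1{2g(1)}\int_0^1g(w)g(1-w)\big(\phi_{\delta s(w)}*\phi_{\delta s(1-w)}\big)(1-h(w))\,dw\ge0,
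\]
where $h(w)=xs(w)+x's(1-w)$. The convolution is $O(1/\delta)$, vanishes outside $[-2\delta,2\delta]$, and is at least $c/\delta$ on $[-c\delta,c\delta]$.

Let $s=b_v$. For small $\eps$ we have $s''\ge1$, so $h$ is uniformly convex. Put $\Gamma_v(x,x')=\min h$. In each case below, only $w$ in a fixed compact subinterval of $(0,1)$ contribute. This is clear for centres bounded away from $1$. For the centre $1-2\delta$, it holds because $4s(w)+s(1-w)<1$ for small $w>0$. Estimating the measure of $\{|h-1|\le2\delta\}$ by convexity gives
\begin{equation}\label{eq:J}
J_{b_v}(x,x')\le C\max\big(\delta,|\Gamma_v(x,x')-1|\big)^{-1/2}.
\end{equation}

\emph{Case $0\le\rho\le1$.} Take the centres $3$ and $1-2\delta$. For $\rho>0$ and $w^\rho\asymp\delta$, the pair $(3,1-2\delta)$ has $h(w)-1=\kappa w^\rho-2\delta+o(\delta)$, where $\kappa=3$ if $\rho<1$ and $\kappa=2$ if $\rho=1$. So $|h-1|\le c\delta$ on a set whose $dw/w$-measure is bounded below, and $r_\rho[m](1)\ge c/\delta$. The same computation applies to $r_0$. By \eqref{eq:J}, $r_{b_v}[m](1)\le C\delta^{-1/2}$.

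\emph{Case $\rho>1$, $\rho\ne2$.} Take the single centre $x=2^{\rho-1}$. For the power shape, $h(w)=1+O((w-1/2)^2)$, so $r_\rho[m](1)\ge c\delta^{-1/2}$. By symmetry and convexity, $\Gamma_v(x,x)=2xb_v(1/2)=x/2\ne1$. Hence $r_{b_v}[m](1)\le C$.

\emph{Case $\rho=2$.} Consider
\[
z(\theta)=\theta^{1+i\omega}+(1-\theta)^{1+i\omega}-1.
\]
As $\theta\to0$, $z(\theta)=\theta(\theta^{i\omega}-1-i\omega)+O(\theta^2)$, so the values of $z$ do not lie on one line through the origin. By analyticity, for every $n$ there are $\theta_1,\dots,\theta_n\in[1/4,1/3]$ such that the numbers $z(\theta_j)$ are pairwise linearly independent over $\R$. Take the centres $1/\theta_j$ and $1/(1-\theta_j)$, all of which lie in $[4/3,4]$.

For the shape $w^2$, we have $\min h=(1/x+1/x')^{-1}$. This equals $1$ exactly for the pairs formed by $1/\theta_j$ and $1/(1-\theta_j)$. Each of them contributes at least $c\delta^{-1/2}$, so $r_2[m](1)\ge cn\delta^{-1/2}-O(1)$ with an absolute $c$.

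For $b_v$ with small $\eps$, all other pairs have $\Gamma_v$ bounded away from $1$. Since $b_v(w)=w^2(1+\eps\Re[v^{i\omega}(w^{i\omega}-1)]+O(\eps^2))$,
\[
\Gamma_v\Big(\frac1{\theta_j},\frac1{1-\theta_j}\Big)=1+\eps\Re\big[v^{i\omega}z(\theta_j)\big]+O(\eps^2).
\]
By the linear independence, there is $c'>0$ such that, for each $v$, at most one of these real parts is below $c'$ in modulus. Once $\eps$ is small, \eqref{eq:J} gives $r_{b_v}[m](1)\le C\delta^{-1/2}+O(1)$, uniformly in $v$ and with an absolute $C$. Choose $n>C/c$, then $\eps$, and then $\delta$.
\end{proof}

The second lemma solves \eqref{eq:e} for the kernel, which at this stage may be signed.

\begin{lemma}\label{lem:kernel}
There is $\eps_0>0$ with the following property. Let $0\le\eps\le\eps_0$, and let $\ell$ be such that $P=\Lambda-\Lambda_0$ satisfies $\|P\|_{1/4}\le\eps_0$ and $\|P\|_{1/2}\le A$. Then $\sigma_t(u)=\exp\Psi(tb(u))$ satisfies \eqref{eq:e} with $\chi_t(v)=\int e^{itb(v)y}k_v(y)\,dy$. The function $k_v(y)=k_{2v}(y)$ is real and jointly continuous, $\int k_v=1$, and
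\begin{equation}\label{eq:k}
\frac{k_v(y)}{b_v'(1)}=\ell(y)+r_0[\ell](y)-r_{b_v}[\ell](y)+O_A(|y|^{-5/2}).
\end{equation}
For fixed $A$, the function $k_v(y)$ depends continuously on $\eps$ and on $P$ in the norm $\|\cdot\|_{1/4}$, uniformly in $(v,y)$.
\end{lemma}

\begin{proof}
After rescaling, we have to find $\chi_t(1)$ when $\sigma_t(w)=e^{L_t(w)}$, where $L_t(w)=\Psi(ts(w))$ and $s=b_v$. Put $T=|t|^{1/2}$ and $B=\sqrt s$. Then $B(w)=w(1+O(\eps))$, $B'=1+O(\eps)$ and $g(w)\le C/w$. For small $\eps_0$, we have $|\sigma_t(w)|\le2e^{-3Tw/4}$. The function
\[
\zeta_t=\sigma_t'+T\sigma_t=\sigma_t\cdot\big(T(1-B')+gP(ts)\big)
\]
is bounded by $C\eps_0T(1+(Tw)^{-1/2})e^{-3Tw/4}$. Therefore
\[
\int_0^\infty e^{Tw/2}|\zeta_t(w)|\,dw\le\frac12,\qquad|D^j\zeta_t(w)|\le C_ATe^{-2Tw/3},\quad j\le3,
\]
where the second bound uses $\|P\|_{1/2}\le A$. The Laplace transforms in $w$ satisfy $\hat\sigma_t(z)=(1+\hat\zeta_t(z))/(z+T)$, and \eqref{eq:e} means that $\hat\chi_t=-\hat\sigma_t'/\hat\sigma_t$. So the solution is
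\[
\chi_t(w)=e^{-Tw}+w\sum_{n\ge1}\frac{(-1)^{n-1}}n\zeta_t^{*n}(w),
\]
and $|D^j\zeta_t^{*n}(w)|\le C_An^32^{-n}Te^{-Tw/2}$. In particular, $|D^j\chi_t(1)|\le C_Ae^{-T/3}$. Let $k_v$ be the inverse Fourier transform of $t\mapsto\chi_t(1)$. The continuity statements follow by dominated convergence.

For $T\le1$ and $w\le1$, the functions $\chi_t-1$, $L_t$, $L_t'$ and $\sigma_t'$ are $O_A(T)$, together with their first three $D$-derivatives. Insert $\sigma'=L'+LL'+O_A(T^3)$ into \eqref{eq:second}. This gives
\[
\chi_t(1)=1+g(1)\big(\Lambda+R_0-R_s\big)(t)+e(t),\qquad|D^je(t)|\le C_A|t|^{3/2}.
\]
The bound on $e$ also holds for $T\ge1$, where all other terms and their $D$-derivatives are $O_A(|t|)$. Now \eqref{eq:symbol} yields \eqref{eq:k}. Thus $k_v$ is integrable, and its integral is $\lim_{t\to0}\chi_t(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
By \eqref{eq:k} and \eqref{eq:symbol}, the function $k_v$ belonging to $\ell_0$ is positive for large $|y|$, uniformly in $\eps$. For $\eps=0$ it is a symmetric stable density, which is positive everywhere. We fix $\eps>0$ so small that $k_v>0$ for $\ell=\ell_0$ and both lemmas apply.

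\emph{Step 1: building blocks.} Let $\rho\ge0$, and take $m$ from Lemma~\ref{lem:sep}. Let $\psi\in C_c^\infty(0,\infty)$ satisfy $0\le\psi\le1$ and equal $1$ near $1$. Put $\ell^*=(1-\psi)\ell_0+Mm$. Since $r_s[\ell^*](1)=M^2r_s[m](1)+O(M)$, the inequality of Lemma~\ref{lem:sep} holds for $\ell^*$ when $M$ is large. The zero set of $\ell^*$ is compact and contains a neighbourhood of $1$. So we can choose $q\in C_c^\infty(0,\infty)$ with
\begin{align}
q+r_0[\ell^*]-\sup_vr_{b_v}[\ell^*]&>0\quad\text{on }\{\ell^*=0\},\label{eq:good}\\
q+r_0[\ell^*]-r_\rho[\ell^*]&<0\quad\text{at }y=1.\label{eq:bad}
\end{align}
We say that the block $(\ell^*,q)$ \emph{excludes} $\rho$. The set of positive $\rho$ excluded by a block is open, so countably many blocks exclude all $\rho\ge0$. List them as $(\ell_n^*,q_n)_{n\ge1}$, each appearing infinitely often.

\emph{Step 2: the law.} We shall put $\ell=\ell_0+\sum_{n\ge1}\ell_n$, where
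\[
\ell_n(y)=Y_n^{-3/2}(\ell_n^*-\ell_0)(y/Y_n)+Y_n^{-2}q_n(y/Y_n)
\]
and the numbers $Y_n\uparrow\infty$ are chosen inductively, with $Y_0=1$. Let $I_n\subset(0,\infty)$ be a compact interval containing the supports of $\ell_n^*-\ell_0$ and $q_n$, and put $y_n=Y_n\max I_n$ and $y_0=1$. We have $\|\Lambda_n\|_\gamma=O(Y_n^{\gamma-1/2})$ for $\gamma\le1$. Hence, for large $Y_n$, the interval $Y_nI_n$ lies to the right of $2y_{n-1}$, and
\begin{equation}\label{eq:choice}
\|\Lambda_n\|_{1/4}\le\frac{\eps_0}{2^nY_{n-1}},\qquad\Big\|\sum_{1\le j<n}\Lambda_j\Big\|_1\le Y_n^{1/4},\qquad\int|\ell_n(y)|\log(2+y)\,dy\le2^{-n}.
\end{equation}
The negative part of $\ell_0+\ell_n$ has mass $O(Y_n^{-1})$. For large $Y_n$, this is less than the mass of $\ell_0$ on $(y_n,2y_n)$. So $\ell$ and its partial sums define infinitely divisible laws.

We claim that $Y_n$ can also be chosen so that the function $k_v$ belonging to $\ell_0+\dots+\ell_n$ is positive. Assume this for $n-1$, and let $Y=Y_n\to\infty$. Lemma~\ref{lem:kernel} applies with $A$ independent of $Y$. By \eqref{eq:k} and \eqref{eq:symbol}, there is $y^*$ independent of $Y$ such that $k_v(y)>0$ if $|y|\ge y^*$ and $y\notin YI_n$. For $|y|\le y^*$, positivity for large $Y$ follows from the induction hypothesis and continuity.

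It remains to consider $y=Yx$ with $x\in I_n$. The earlier blocks have finite norm $\|\cdot\|_1$, and the part of $\Lambda_n$ coming from $q_n$ has norm $\|\cdot\|_{1/2}$ of order $Y^{-1/2}$. By bilinearity and \eqref{eq:symbol}, both contribute $O(Y^{-5/2})$ to the quadratic terms in \eqref{eq:k}. Thus
\[
\frac{k_v(Yx)}{b_v'(1)}=Y^{-3/2}\ell_n^*(x)+Y^{-2}\big(q_n+r_0[\ell_n^*]-r_{b_v}[\ell_n^*]\big)(x)+O(Y^{-5/2}).
\]
For large $Y$, this is positive near the zero set of $\ell_n^*$ by \eqref{eq:good}, and elsewhere because of the first term. The claim is proved.

Let $S$ have the exponent $\Psi$ belonging to $\ell$. By Lemma~\ref{lem:closed}, the laws of $b(u)S$ are a solution for some kernel. Lemma~\ref{lem:real} and Theorem~\ref{thm:transfer} give an additive $f$ with $f(N_x)/b(\log x)\vd S$.

\emph{Step 3: regular normalisations.} Suppose that \eqref{eq:main} holds for this $S$ with a regular normalisation of index $\rho$, so that $\B=\{u^\rho\}$. By Lemma~\ref{lem:dich}, $\rho\ge0$. Take a block $(\ell^*,q)$ excluding $\rho$, and let $Y=Y_n\to\infty$ along the indices at which it is used. For $x$ in a fixed neighbourhood of $1$,
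\begin{equation}\label{eq:gap}
\ell(Yx)=Y^{-2}q(x).
\end{equation}
If $\rho=0$, then $q(1)<0$ by \eqref{eq:bad}. So $S$ is not self-decomposable, contrary to Lemma~\ref{lem:dich}.

Let $\rho>0$, and take a limit pair $(a,u^\rho)$ with kernel $K$, normalised as in Lemma~\ref{lem:zero}. Then $\sigma_t(u)=\exp(ita(u)+L_t(u))$ with $L_t(u)=\Psi(tu^\rho)$. Since $\sigma_1$ and $L_1$ are absolutely continuous on $[0,2]$, so is $a$. Let $\Lambda^*$ belong to $\ell^*$. By \eqref{eq:choice},
\begin{equation}\label{eq:blow}
Y^{1/2}\Lambda(\xi/Y)\to\Lambda^*(\xi),\qquad Y^{1/2}|\Lambda(\xi/Y)|\le C(|\xi|^{1/4}+|\xi|).
\end{equation}
Put $\Delta=Y^{-1/2}(1+Y|t|)$, and note that $|t|\le\min(\Delta,\Delta^2)$. In the norm of $L^1(0,2)$, we have $L_t'=O(\Delta)$, $\sigma_t'=O(\Delta)$, $\sigma'_t=L_t'+O(\Delta^2)$, and
\[
\sigma_t'=ita'+L_t'+L_tL_t'+O(\Delta^3).
\]
The first identity in \eqref{eq:second} and $|\chi_t|\le1$ give $\chi_t-1=O(\Delta)$ in this norm. The second identity then yields
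\[
\chi_t(v)=1+itva'(v)+\rho\big(\Lambda+R_0-R_\rho\big)(tv^\rho)+e_t(v),\qquad\int_1^2|e_t(v)|\,dv\le C\Delta^3.
\]

Take a smooth non-zero $\Phi\ge0$ supported so close to $1$ that \eqref{eq:gap} and the inequality \eqref{eq:bad} hold on its support. Write $\Phi(y)=\int\widehat\Phi(\xi)e^{i\xi y}d\xi$. Then
\[
0\le\int_1^2\E\,\Phi\Big(\frac{G_v}{Yv^\rho}\Big)dv=\int_1^2\!\!\int\widehat\Phi(\xi)\,\chi_{\xi/(Yv^\rho)}(v)\,d\xi\,dv.
\]
The terms $1$ and $itva'(v)$ contribute nothing, since $\Phi$ vanishes near $0$. The error $e_t$ contributes $O(Y^{-3/2})$, as is seen by returning to the variable $t$ and using the rapid decay of $\widehat\Phi$. We evaluate the term $\Lambda$ by \eqref{eq:gap}, and the quadratic terms by \eqref{eq:blow} and dominated convergence. The result is
\[
0\le\frac\rho Y\Big(\int\Phi(x)\big(q+r_0[\ell^*]-r_\rho[\ell^*]\big)(x)\,dx+o(1)\Big).
\]
The integral is negative, and this contradiction completes the proof.
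\end{proof}

\appendix
\section{Results on the integral equation}

In the first two lemmas, $\sigma$ and $\chi$ are measurable complex functions on $(0,\infty)$, bounded by $1$ in modulus, with $u\sigma(u)=(\chi*\sigma)(u)$ for all $u>0$. The first is an elementary relative of the Lipschitz estimates for mean values of multiplicative functions, see \cite{GS03}.

\begin{lemma}\label{lem:holder}
If $0<\delta\le u$ and $A=\int_0^u|1-\chi(v)|^2dv/v$, then
\[
|\sigma(u+\delta)-\sigma(u)|\le16e^A(\delta/u)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\Delta(w)=\sigma(w+\delta)-\sigma(w)$, $I(w)=\int_0^w|\Delta|^2$ and $E(w)=\int_0^w|1-\chi|^2$. Subtracting the equations at $w+\delta$ and $w$ gives $|w\Delta(w)-(\chi*\Delta)(w)|\le2\delta$. Also $|\int_0^w\Delta|\le2\delta$. By the Cauchy--Schwarz inequality,
\[
w|\Delta(w)|\le4\delta+\big(E(w)I(w)\big)^{1/2}.
\]
Hence $I'\le32\delta^2/w^2+2EI/w^2$. Since $I(\delta)\le4\delta$ and $\int_0^uE(w)w^{-2}dw\le A$, Gronwall's inequality yields $I(u)\le36\delta e^{2A}$. Insert this and $E(u)\le4u$ into the last display.
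\end{proof}

\begin{lemma}\label{lem:laplace}
Let $\sigma(0+)=1$ and $\hat\sigma(z)=\int_0^\infty e^{-zu}\sigma(u)\,du$. For $z>0$,
\[
|z\hat\sigma(z)|=\exp\Big\{-\int_0^\infty(1-\Re\chi(v))e^{-zv}\frac{dv}v\Big\}.
\]
If $\int_0^1|1-\chi|\,dv/v<\infty$, then $z\hat\sigma(z)=\exp\{\int_0^\infty(\chi(v)-1)e^{-zv}dv/v\}$ for $\Re z>0$.
\end{lemma}

\begin{proof}
The equation gives $\hat\sigma'=-\hat\chi\hat\sigma$. Integrating from $z$ to $Z>z$, we get
\[
z\hat\sigma(z)=Z\hat\sigma(Z)\exp\Big\{\int_0^\infty(\chi(v)-1)(e^{-zv}-e^{-Zv})\frac{dv}v\Big\}.
\]
As $Z\to\infty$, $Z\hat\sigma(Z)\to1$. Use monotone convergence for the first claim, and dominated convergence and analytic continuation for the second.
\end{proof}

If $\sigma$ is absolutely continuous with $\sigma(0)=1$, we may differentiate the equation, without any need for the bound by $1$. With $\kappa=\chi-1$, one iteration gives, almost everywhere,
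\begin{equation}\label{eq:second}
\kappa=u\sigma'-\kappa*\sigma'=u\sigma'-\frac u2\,\sigma'*\sigma'+\kappa*\sigma'*\sigma'.
\end{equation}

\begin{lemma}\label{lem:closed}
Let $(\mu^n_u)$ be solutions for kernels $K^n$. Assume that $\mu^n_{u_n}$ converges weakly to a probability measure $\mu_u$ whenever $u_n\to u>0$. Then $(\mu_u)$ is a solution for some kernel.
\end{lemma}

\begin{proof}
Along a subsequence, the measures $K_v^n(dy)dv$ converge vaguely on $(0,\infty)\times[-\infty,\infty]$ to a measure $K_v(dy)dv$. Let $\Phi$ be continuous with compact support. The functions $\int\Phi(y+z)\mu_w^n(dz)$ converge uniformly in $y$ and locally uniformly in $w>0$. Their limit is continuous and vanishes at $y=\pm\infty$. Passing to the limit gives \eqref{eq:E} with $K_v$ restricted to $\R$. Comparison of total masses shows that $K_v(\R)=1$ for almost all $v$.
\end{proof}

\end{document}
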